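# Lower Bounds for the Forbidden Minors of Treewidth by Counting Tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagergren [J. Combin. Theory Ser. B, 1998] bounded the size of the minimal forbidden minors for treewidth at most $k$ by a doubly exponential function of $k$. In the other direction, Gupta et al. [ICALP 1999] constructed $2^{\Omega(k\log k)}$ such obstructions. This left open whether all obstructions have polynomial size, and whether their number is $2^{\mathrm{poly}(k)}$. We answer both questions in the negative. There are $2^{2^{\Omega(\sqrt k)}}$ obstructions, and for $k\ge 23$ one of them has at least $2^{\sqrt{2k/3}-5}$ edges. The size bound survives approximation: there are graphs of treewidth $k$ in which every minor of polynomial size has treewidth $k-\Omega(k/\log^2 k)$. We adapt the method by which Jansen and Wulms bounded the size of representatives in protrusion replacement, and encode tables with $2^d$ entries in graphs of small pathwidth. A new selection gadget makes every entry necessary for the treewidth of such a graph.

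**Keywords:** treewidth, forbidden minors, obstructions, treewidth sparsifiers, counting arguments

## 1 Introduction

Forbidden minors explain why a graph has large treewidth. For every $k$ there is a finite list of graphs such that a graph has treewidth more than $k$ exactly when it contains one of them as a minor [13]. For $k=1$ and $k=2$ the list consists of $K_3$ and $K_4$, respectively, and for $k=3$ it has four members [2, 14]. The finiteness theorem does not say how long the list is, or how large its members are. Their size determines how far a graph can be shrunk by deletions and contractions without lowering its treewidth.

Lagergren [10] proved that the graphs on the list have size at most doubly exponential in $\mathcal O(k^5)$. Ramachandramurthi [12] found $2^{\Omega(\sqrt k)}$ of them among the graphs with $k+3$ vertices, and Gupta, Kaller, and Shermer [6] raised the count to $2^{\Omega(k\log k)}$. To our knowledge this is the best lower bound on their number, and no superpolynomial lower bound on their size was known.

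Related results point both ways. The forbidden minors for a surface have size polynomial in its genus [7]. Chekuri and Chuzhoy [3] showed that every graph of treewidth $k$ has a minor of size polynomial in $k$ and treewidth $\Omega(k/\operatorname{polylog}k)$. For pathwidth, on the other hand, there are forbidden trees of exponential size [15]. They arise by joining three smaller trees at a vertex [5], an operation that does not increase treewidth. We show that treewidth has large forbidden minors nonetheless.

**Obstructions.** All graphs are finite and simple. An *obstruction* for a minor-closed class $\mathcal C$ is a graph outside $\mathcal C$ whose proper minors all belong to $\mathcal C$. We count obstructions up to isomorphism. Call a minor-closed class *$k$-intermediate* if it contains all graphs of pathwidth at most $k$ and only contains graphs of treewidth at most $k$. The graphs of treewidth at most $k$ form such a class, and our bounds hold for every such class.

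**Our results.** We prove that every $k$-intermediate class has $2^{2^{\Omega(\sqrt k)}}$ obstructions, one of which has $2^{\Omega(\sqrt k)}$ vertices (Theorem 14). We then give an explicit graph of treewidth $k$ in which every minor of treewidth more than $k-g$ has at least $2^{\sqrt{2k/(3g)}-5}$ edges, for any $g\le k/24$ (Theorem 15). So the loss in treewidth in the theorem of Chekuri and Chuzhoy cannot be removed, whichever polynomial size is allowed.

The plan of the proof comes from Jansen and Wulms [8], who studied representatives for protrusion replacement. Building on a reduction of Lokshtanov, Marx, and Saurabh [11], they encode a monotone Boolean function by a row of clause gadgets in a graph of small pathwidth. They show that every entry of its truth table can be detected. This gives doubly exponentially many equivalence classes, and a count of the small graphs shows that some class needs a large representative.

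We also start from a table, indexed by $\{0,1\}^d$, and place one gadget per entry in a row. Two new steps are needed. First, in [8] an entry is selected from outside, by gluing a graph to the boundary. Here the tree decomposition must do the selecting. We arrange that a decomposition can confine its largest bags to any one gadget of its choice, while no decomposition avoids bags of that size altogether. Second, different tables may lead to the same obstruction. We show that a single obstruction accounts for only a doubly exponentially small fraction of the tables.

**Organization.** Section 2 collects standard facts. Section 3 analyzes the gadgets that serve as table entries. In Section 4 we turn a table into a graph and construct path decompositions for it, and in Section 5 we prove the matching lower bound on its treewidth. Section 6 contains the counting argument. Section 7 treats minors that preserve the treewidth approximately.

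## 2 Preliminaries

Logarithms have base two. We write $[\alpha,\beta]$ for the set of integers from $\alpha$ to $\beta$, and call a nonempty set of this form an *interval*. Pairwise intersecting intervals have a common point.

A *tree decomposition* of $G$ assigns a *bag* of vertices to each node of a tree. The bags containing any given vertex must form a nonempty subtree, and both ends of every edge must occur together in a bag. It is a *path decomposition* if the tree is a path. The treewidth $\mathrm{tw}(G)$ and pathwidth $\mathrm{pw}(G)$ are the minimum, over the respective decompositions, of the largest bag size minus one. We use the following standard facts (cf. [4, §7]).

- Every clique is contained in a bag of every tree decomposition.
- Neither parameter increases when taking a minor, and $\mathrm{tw}(G)\le\mathrm{pw}(G)$.
- Adding a vertex adjacent to all other vertices increases the treewidth by one.

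A *model* of $H$ in $G$ is a map $\phi\colon V(G)\to V(H)\cup\{\bot\}$ with two properties. Each *branch set* $\phi^{-1}(v)$, for $v\in V(H)$, is nonempty and connected. For each edge $uv$ of $H$, some edge of $G$ joins $\phi^{-1}(u)$ to $\phi^{-1}(v)$; such an edge is a *witness* for $uv$. A model exists exactly when $H$ is a minor of $G$.

A *skeleton* of a model is a spanning subgraph of $G$ whose edges are those of a spanning tree of each branch set, together with one chosen witness for each edge of $H$.

**Observation 1.** *If $G'$ is a skeleton of a model of $H$, then $\mathrm{pw}(H)\le\mathrm{pw}(G')$, and the edges of $G'$ other than the chosen witnesses form a forest.*

## 3 Characterizing the cost of table entries

Our graphs will be decomposed from left to right. The following notion measures the cost of doing so.

**Definition 2.** A *two-sided graph* is a graph $G$ with two disjoint ordered vertex sets $A$ and $B$, its *left* and *right side*. A *sweep* of $G$ is a path decomposition whose first bag contains $A$ and whose last bag contains $B$. Its *cost* is the size of its largest bag, and $\mathrm{sw}(G)$ is the minimum cost of a sweep. Spanning subgraphs inherit the sides of $G$.

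The table entries are cobipartite graphs, a class whose use for treewidth goes back to Arnborg, Corneil, and Proskurowski [1].

**Definition 3.** A *cell of order $h$* is a two-sided graph whose vertex set consists of its sides $A=(a_1,\dots,a_h)$ and $B=(b_1,\dots,b_h)$. Both sides are cliques, and all edges $a_ib_i$ are present. The pairs $a_ib_j$ with $i\neq j$ are *optional*: each may or may not be an edge. Edges between $A$ and $B$ are *cross edges*. In a spanning subgraph of a cell, a *hole of size $r$* is a pair of $r$-element sets $S\subseteq A$ and $T\subseteq B$ with no edge between them.

There are $2^{h(h-1)}$ cells of order $h$. Their sweep cost is governed by their holes.

**Lemma 4.** *Let $C$ be a spanning subgraph of a cell of order $h$, and let $r\ge1$.*

1. *If $C$ has a hole of size $r$, then $\mathrm{sw}(C)\le 2h-r$.*
2. *If $C$ has no hole of size $r$, then $\mathrm{sw}(C)\ge 2h-2r+2$.*

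*Proof.* **(1)** For a hole $(S,T)$, the two bags $A\cup(B\setminus T)$ and $(A\setminus S)\cup B$ form a sweep.

**(2)** Given a sweep, let $X_p$ be the last bag that misses fewer than $r$ vertices of $A$. Suppose that $|B\setminus X_p|\ge r$. Then $X_p$ is not the last bag, and $|A\setminus X_{p+1}|\ge r$. The vertices of $A\setminus X_{p+1}$ occur only in bags with index at most $p$. Those of $B\setminus X_p$ occur only in bags with larger index. Hence no edge joins these two sets, and they contain a hole of size $r$. This is a contradiction, so $X_p$ misses at most $r-1$ vertices of each side. ∎

For the counting argument we need many cells of equal cost, such that this cost cannot be attained with few edges. The second half of the next proof is the averaging argument of Kővári, Sós, and Turán [9].

**Lemma 5.** *For every sufficiently large $h$ there is an integer $\rho$ with $h\le\rho\le2h-3$ such that the following holds.*

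1. *At least $2^{h(h-1)}/(2h)$ cells $C$ of order $h$ satisfy $\mathrm{sw}(C)=\rho$.*
2. *If a spanning subgraph $C$ of a cell of order $h$ has at most $h^2/50$ cross edges, then $\mathrm{sw}(C)\le\rho-1$.*

*Proof.* **(1)** Choose a cell $C$ uniformly at random. For $r=\lceil3\log h\rceil$, the probability that it has a hole of size $r$ is at most $h^{2r}2^{-r^2}\le h^{-r}\le 1/4$.

Next, take $\lfloor h/6\rfloor$ disjoint groups of six indices. In each group, use three indices to select vertices of $A$ and the other three to select vertices of $B$. Each group yields a hole with probability $2^{-9}$, independently of the others. For large $h$ there is thus a hole of size three with probability at least $3/4$.

By Lemma 4, at least half of all cells satisfy $2h-6\log h\le\mathrm{sw}(C)\le2h-3$. This range contains at most $h$ integers. Let $\rho$ be the one that occurs most often.

**(2)** At least $h/2$ vertices of $A$ have at most $h/25$ neighbors in $B$. Let $r=\lfloor6\log h\rfloor+1$, and choose an $r$-element set $T\subseteq B$ uniformly at random. For large $h$, each of these vertices has no neighbor in $T$ with probability at least
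$$\left(1-\tfrac1{25}-\tfrac rh\right)^r\ \ge\ 0.94^{\,r}\ \ge\ 0.94\,h^{-0.54}.$$
The expected number of vertices of $A$ without a neighbor in $T$ is therefore at least $0.47\,h^{0.46}\ge r$. So $C$ has a hole of size $r$, and Lemma 4 gives $\mathrm{sw}(C)\le 2h-r<2h-6\log h\le\rho$. ∎

## 4 Defining graphs with given tables

In this section and the next, fix integers $g,h,\rho$ with
$$g\ge1,\qquad h\ge5g,\qquad h\le\rho\le2h-3g. \tag{1}$$
A *table of dimension $d$* is a function $F$ that assigns to each $x\in\{0,1\}^d$ a cell $F(x)$ of order $h$ with $\mathrm{sw}(F(x))=\rho$.

The construction uses three sequences of numbers. Put $w_0=h$ and $P_0=\rho$, and for $d\ge1$ put
$$s_d=\rho-h+(3d-2)g,\qquad w_d=w_{d-1}+s_d,\qquad P_d=P_{d-1}+s_d+3g.$$
The graph for a table of dimension $d$ will have sides of size $w_d$ and sweep cost $P_d$. Summing the last recurrence gives
$$P_d=\rho+d(\rho-h)+\tfrac12\,gd(3d+5). \tag{2}$$

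**Proposition 6.** *For $d\ge1$ we have $P_d=w_{d-1}+2s_d+2g\le 2w_{d-1}+s_d$.*

*Proof.* By induction, $P_d-w_d=\rho-h+3gd=s_d+2g$, which gives the equality. The inequality is equivalent to $w_{d-1}\ge s_d+2g$. For $d=1$ this says that $\rho\le2h-3g$. For $d\ge2$ we have $w_{d-1}\ge h+s_{d-1}=h+s_d-3g\ge s_d+2g$. ∎

**Definition 7.** For a table $F$ of dimension $d$, the two-sided graph $G_F$ is defined recursively. If $d=0$, it is the only cell of $F$. Otherwise let $G^0$ and $G^1$ be disjoint copies of the graphs for the two tables obtained by fixing the first bit of $x$ to $0$ and to $1$. Proceed as follows.

1. Identify the right side of $G^0$ with the left side of $G^1$, in order, and call the resulting set $M$. Write $A^0$ for the left side of $G^0$ and $B^1$ for the right side of $G^1$.
2. Add disjoint sets $I,O,U,Z$ of new vertices, with $|I|=|O|=s_d$, $|U|=2g$, and $|Z|=g$.
3. Make every vertex of $U$ adjacent to every vertex of $G^0$ and $G^1$.
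4. Turn each of the following four sets into a clique:
$$A^0\cup I,\qquad B^1\cup O,\qquad I\cup O\cup Z,\qquad M\cup U\cup Z.$$

The sides of $G_F$ are $A=A^0\cup I$ and $B=B^1\cup O$, with the new vertices ordered last.

The intuition is as follows. A sweep starts with $I$ and ends with $O$, so at some point it must exchange one for the other. This exchange needs so much room that it is too expensive while the bag contains $U$. It therefore happens before $G^0$ or after $G^1$. The set $Z$ must be carried between the exchange and the middle $M$, which burdens exactly one of the two halves. Making this choice $d$ times selects one cell.

**Proposition 8.** *The graph $G_F$ has the following properties.*

1. *Its sides are cliques of size $w_d$, joined by $w_d$ vertex-disjoint paths.*
2. *It contains disjoint cliques $Q_0,\dots,Q_{2^d}$ of size $h$ such that $Q_{j-1}\cup Q_j$ induces the $j$-th cell of $F$ in lexicographic order. Its vertex set, and all adjacencies other than the optional pairs of these cells, are independent of $F$.*
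3. *It has at most $7h\cdot2^d$ vertices.*

*Proof.* We use induction on $d$. The case $d=0$ is immediate.

**(1)** Concatenate the paths of $G^0$ and $G^1$ in $M$, and add a perfect matching between $I$ and $O$.

**(2)** The first $h$ vertices of the left side form $Q_0$, and the first $h$ vertices of the right side form the last clique. Step 1 therefore merges the last clique of $G^0$ with the first clique of $G^1$. Since $A^0$, $M$, and $B^1$ are already cliques, every edge added in Steps 3 and 4 has a new vertex as an endpoint.

**(3)** The number $n_d$ of vertices satisfies $n_0=2h$ and
$$n_d\le2n_{d-1}+2s_d+3g\le2n_{d-1}+2h+6dg.$$
Hence $n_d/2^d\le2h+\sum_{j\ge1}(2h+6jg)2^{-j}=4h+12g\le7h$. ∎

For a spanning subgraph $G'$ of $G_F$, we call the graphs $G'[Q_{j-1}\cup Q_j]$ its *entries*. The next lemma shows that making any single entry cheaper makes the whole graph cheaper.

**Lemma 9.** *Every spanning subgraph $G'$ of $G_F$ satisfies $\mathrm{sw}(G')\le P_d$. If some entry $C$ of $G'$ has $\mathrm{sw}(C)\le\rho-g$, then $\mathrm{sw}(G')\le P_d-g$.*

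*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $X_1,\dots,X_p$ and $Y_1,\dots,Y_q$ be optimal sweeps of $G'[V(G^0)]$ and $G'[V(G^1)]$. By induction, both have cost at most $P_{d-1}$.

Consider the sequence of bags
$$A^0\cup I\cup O\cup Z,\qquad (X_i\cup O\cup U\cup Z)_{i=1}^{p},\qquad (Y_j\cup O\cup U)_{j=1}^{q}.$$
Since $A^0\subseteq X_1$ and $M\subseteq X_p\cap Y_1$, every vertex occurs in consecutive bags. The first bag contains $A$ and $I\cup O\cup Z$. The bag built from $X_p$ contains $M\cup U\cup Z$, and the last bag contains $B$. The set $U$ accompanies every $X_i$ and every $Y_j$. So this is a sweep of $G'$.

By Proposition 6, the first bag has size $w_{d-1}+2s_d+g=P_d-g$. The bags of the last group have size at most $P_{d-1}+s_d+2g=P_d-g$. Those of the middle group have size $|X_i|+s_d+3g\le P_d$. This proves the first statement. If $C$ lies in $G^0$, then $|X_i|\le P_{d-1}-g$ by induction, and the sweep has cost at most $P_d-g$.

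If $C$ lies in $G^1$, the same calculation applies to the mirrored sweep
$$(X_i\cup I\cup U)_{i=1}^{p},\qquad (Y_j\cup I\cup U\cup Z)_{j=1}^{q},\qquad B^1\cup I\cup O\cup Z.\qquad ∎$$

## 5 Determining the treewidth

We now show that no tree decomposition of $G_F$ improves on these sweeps. We project a decomposition onto the path of the tree that connects the two sides. A vertex may then be hidden in a branch off this path, in which case it projects to a single point. The following definition discounts such vertices.

**Definition 10.** A *layout* of a two-sided graph on an interval $[\alpha,\beta]$ assigns an interval $J_v\subseteq[\alpha,\beta]$ to each vertex $v$, such that:

- adjacent vertices have intersecting intervals;
- $\alpha\in J_v$ for all $v\in A$, and $\beta\in J_v$ for all $v\in B$.

A vertex $v$ *counts at* $p$ if $p\in J_v$ and, in addition, $|J_v|\ge2$ or $v\in A\cup B$.

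**Lemma 11.** *In every layout of $G_F$ there is a point at which at least $P_d$ vertices count.*

*Proof.* We use induction on $d$. For $d=0$ every vertex belongs to a side. The sets of vertices that count at $\alpha,\alpha+1,\dots,\beta$ then form a sweep of the cell, so one of them has size at least $\rho$.

Now let $d\ge1$, and use the notation of Definition 7. Put $W=V(G^0)\cup V(G^1)$.

**Claim.** *Let $R$ be a path that ends in $A\cup B$. If $p\in J_v$ for some vertex $v$ of $R$, then some vertex of $R$ counts at $p$. In particular, a path from $A$ to $B$ contains, for every $p\in[\alpha,\beta]$, a vertex that counts at $p$.*

*Proof.* Let $v$ be the last vertex of $R$ with $p\in J_v$. If $v$ does not count at $p$, then $J_v=\{p\}$ and $v$ is not the end of $R$. The interval of the next vertex meets $J_v$ and so contains $p$, contradicting the choice of $v$. For the second statement, the union of the intervals along a path from $A$ to $B$ is an interval containing $\alpha$ and $\beta$. ⌟

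Apply the claim to a perfect matching between $I$ and $O$, and to the $w_{d-1}$ disjoint paths from $A^0$ to $B^1$ within $W$. We obtain:

$(\ast)$ At every point, at least $s_d$ vertices of $I\cup O$ and at least $w_{d-1}$ vertices of $W$ count.

Suppose first that $J_u=\{p\}$ for some $u\in U$. Since $u$ is adjacent to all of $W$, all $2w_{d-1}$ vertices of $A^0\cup B^1$ count at $p$. With $(\ast)$ this gives at least $2w_{d-1}+s_d$ vertices, which suffices by Proposition 6.

We may therefore assume that $|J_u|\ge2$ for all $u\in U$. Let $[\alpha',\beta']=\bigcap_{u\in U}J_u$. All of $U$ counts at every point of this interval. Let $m$ be a common point of the intervals of the clique $M\cup U\cup Z$, so that $m\in[\alpha',\beta']$. Let $\tau$ be a common point of the intervals of the clique $I\cup O\cup Z$. We distinguish three cases.

**($\alpha'\le\tau\le\beta'$)** All of $I\cup O\cup U$ counts at $\tau$. By $(\ast)$, so do $w_{d-1}$ vertices of $W$. The total is $2s_d+2g+w_{d-1}=P_d$, by Proposition 6.

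**($\tau<\alpha'$)** The interval of each vertex of $Z$ contains $\tau$ and $m$, and $\tau<\alpha'\le m$. Hence all $3g$ vertices of $U\cup Z$ count at every point of $[\alpha',m]$.

For $v\in V(G^0)$, let $J'_v$ be the image of $J_v$ under the map $q\mapsto\min\{\max\{q,\alpha'\},m\}$. This is a layout of $G^0$ on $[\alpha',m]$, with sides $A^0$ and $M$. By induction there are a point $p\in[\alpha',m]$ and a set $K$ of $P_{d-1}$ vertices that count at $p$ in this layout.

We check that $J_v$ meets $[\alpha',m]$ for each $v\in K$.

- If $|J'_v|\ge2$, this holds because an interval disjoint from $[\alpha',m]$ is mapped to a single point.
- If $v\in M$, then $m\in J_v$.
- If $v\in A^0$, choose $u\in U$ such that $J_u$ starts at $\alpha'$. The interval $J_v$ contains $\alpha$ and meets $J_u$, so it contains $\alpha'$.

It follows that $J'_v=J_v\cap[\alpha',m]$, and in particular $p\in J_v$, for all $v\in K$.

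Each $v\in K\setminus M$ belongs to $A^0\subseteq A$ or has $|J_v|\ge2$, so it counts at $p$ in the original layout. For the vertices of $K\cap M$, Proposition 8 provides disjoint paths in $G^1$ from these vertices to $B^1\subseteq B$. The paths avoid $K\setminus M$. By the claim, each contains a vertex that counts at $p$. Thus at least $P_{d-1}$ vertices of $W$ count at $p$. Adding $U\cup Z$ and the $s_d$ vertices of $I\cup O$ from $(\ast)$ gives $P_{d-1}+3g+s_d=P_d$.

**($\tau>\beta'$)** This is the mirror image of the previous case. We apply the induction hypothesis to $G^1$ on $[m,\beta']$, and use the paths of $G^0$ from $M$ to $A^0$. ∎

To reach any prescribed treewidth, we pad the graph. For $k\ge P_d-1$, let $G_{F,k}$ be obtained from $G_F$ by adding $k+1-P_d$ vertices that are adjacent to all other vertices. Entries of its spanning subgraphs are defined as before.

**Lemma 12.** *Let $F$ be a table of dimension $d$, and let $k\ge P_d-1$.*

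1. *$\mathrm{tw}(G_{F,k})=\mathrm{pw}(G_{F,k})=k$.*
2. *If a spanning subgraph $G'$ of $G_{F,k}$ has an entry $C$ with $\mathrm{sw}(C)\le\rho-g$, then $\mathrm{pw}(G')\le k-g$.*

*Proof.* Both upper bounds follow from Lemma 9 by putting the added vertices in every bag. It remains to show that $\mathrm{tw}(G_F)\ge P_d-1$.

Take a tree decomposition of $G_F$. Since the sides are cliques, the tree has a path $y_0,\dots,y_\ell$ such that the bag of $y_0$ contains $A$ and the bag of $y_\ell$ contains $B$. Map every node of the tree to the index of the nearest node on this path. Let $J_v$ be the image of the subtree of nodes whose bags contain $v$. This defines a layout on $[0,\ell]$.

If $|J_v|\ge2$, then the subtree of $v$ contains $y_p$ for every $p\in J_v$. The same holds if $v\in A\cup B$ and $|J_v|=1$, by the choice of $y_0$ and $y_\ell$. So every vertex that counts at $p$ lies in the bag of $y_p$. By Lemma 11, some bag has at least $P_d$ vertices. ∎

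## 6 Lower bound on the number of obstructions

We have doubly exponentially many tables, and each yields a graph that contains an obstruction. To conclude that there are many obstructions, we show that an obstruction retains a large amount of information about the table it came from.

Let $\gamma=2^{-200}/200$ and $c=\lceil18/\gamma\rceil$. For sufficiently large $k$, let $d$ be the largest integer with $(d+2)cd+4d^2\le k$, so that $d=\Theta(\sqrt k)$. Put
$$g=1,\qquad h=cd,\qquad N=2^d,$$
and take $\rho$ from Lemma 5. Then (1) holds, and (2) gives $P_d\le(d+2)h+4d^2\le k$.

By Proposition 8, the graphs $G_{F,k+1}$ have a common vertex set $V$, of size $n\le7hN+k+2\le8hN$. They differ only on the $Nh(h-1)$ optional pairs. We call their other edges *fixed*.

**Lemma 13.** *Let $H$ be a graph with $\mathrm{pw}(H)>k$. The number of tables $F$ of dimension $d$ for which $H$ is a minor of $G_{F,k+1}$ is at most*
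$$(n+1)^n\cdot2^{Nh(h-1)}\cdot2^{-\gamma Nh^2}.$$

*Proof.* We may assume that $H$ has at most $n$ vertices, so there are at most $(n+1)^n$ maps $\phi\colon V\to V(H)\cup\{\bot\}$. Fix one that is a model of $H$ in $G_{F,k+1}$ for at least one table $F$. We bound the number of tables for which it is a model.

Call an edge $e=uv$ of $H$ *unsupported* if no fixed edge joins $\phi^{-1}(u)$ to $\phi^{-1}(v)$. Let $L_e$ be the set of optional pairs with one end in each of these two sets. These notions do not depend on the table, and the sets $L_e$ are pairwise disjoint.

**Claim.** *There are at least $Nh^2/100$ unsupported edges.*

*Proof.* Take a table $F$ for which $\phi$ is a model. Form a skeleton $G'$, choosing a fixed edge as witness whenever possible. By Observation 1 we have $\mathrm{pw}(G')>k$. By Lemma 12, applied with $k+1$ in place of $k$, every entry of $G'$ has sweep cost at least $\rho$. By Lemma 5, every entry therefore has more than $h^2/50$ cross edges.

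At most $h$ of these cross edges are fixed. At most $2h$ are not chosen witnesses, since such edges form a forest on the $2h$ vertices of the entry. Each remaining cross edge is the chosen witness of a different unsupported edge. Distinct entries share no cross edges, so there are at least $N(h^2/50-3h)\ge Nh^2/100$ unsupported edges. ⌟

Since $\sum_e|L_e|\le Nh^2$, at most $Nh^2/200$ edges $e$ have $|L_e|>200$. So at least $Nh^2/200$ unsupported edges have $|L_e|\le200$. Whenever $\phi$ is a model in $G_{F,k+1}$, this graph has an edge in each of these disjoint sets $L_e$. The fraction of all sets of optional pairs that meet every one of them is at most
$$\left(1-2^{-200}\right)^{Nh^2/200}\le2^{-\gamma Nh^2}.$$
Distinct tables use distinct sets of optional pairs, and there are $2^{Nh(h-1)}$ such sets. Summing over $\phi$ proves the lemma. ∎

We can now compare the number of tables with the number that one obstruction accounts for. As in [8], a count of the small graphs then turns the bound on the number into a bound on the size.

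**Theorem 14.** *Let $k$ be sufficiently large, and let $\mathcal C$ be a $k$-intermediate class, such as the graphs of treewidth at most $k$. Then $\mathcal C$ has $2^{2^{\Omega(\sqrt k)}}$ obstructions, and one of them has $2^{\Omega(\sqrt k)}$ vertices.*

*Proof.* By Lemma 5 there are at least $2^{Nh(h-1)}(2h)^{-N}$ tables of dimension $d$. For each table $F$, the graph $G_{F,k+1}$ has treewidth $k+1$ by Lemma 12. It lies outside $\mathcal C$, so it has an obstruction $H_F$ as a minor. Since $H_F\notin\mathcal C$, we have $\mathrm{pw}(H_F)>k$.

Let $\Lambda$ be the number of nonisomorphic graphs $H_F$. For large $k$ we have $\log(n+1)\le d+\log(9h)\le2d$. Therefore:
$$\begin{aligned}
\log\Lambda&\ge\gamma Nh^2-N\log(2h)-n\log(n+1)&&\text{By Lemma 13.}\\
&\ge\gamma Nh^2-Nhd-16Nhd&&\text{Since }n\le8hN.\\
&\ge Nhd\ \ge\ 2^d.&&\text{Since }\gamma h\ge18d.
\end{aligned}$$
As $d=\Theta(\sqrt k)$, this proves the first statement. Up to isomorphism there are at most $2^{q^2}$ graphs with at most $q$ vertices. Hence one of the obstructions $H_F$ has at least $2^{d/2}$ vertices. ∎

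## 7 Extending the lower bound to approximate minors

The parameter $g$ lets us treat minors that lose some of the treewidth. For this purpose one explicit table suffices, and it gives much better constants.

**Theorem 15.** *Let $g\ge1$ and $k\ge24g$ be integers. There is a graph of treewidth and pathwidth $k$ in which every minor with fewer than $2^{\sqrt{2k/(3g)}-5}$ edges has pathwidth at most $k-g$.*

*Proof.* Put $h=12g$ and $\rho=21g$, which satisfy (1). Let $C^*$ be the cell that contains all optional pairs except those between $\{a_1,\dots,a_{3g}\}$ and $\{b_{3g+1},\dots,b_{6g}\}$. We first show that $\mathrm{sw}(C^*)=\rho$.

**($\le$)** The cell has a hole of size $3g$, so Lemma 4 applies.

**($\ge$)** In any sweep, consider the last bag that contains all of $A$. If it is the final bag, it has $2h$ vertices. Otherwise, some $a\in A$ occurs in it for the last time, so it contains all neighbors of $a$ in $B$. It thus misses at most $3g$ vertices.

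Let $d=\lfloor\sqrt{2k/(3g)}\rfloor-4\ge0$, and let $F$ be the table of dimension $d$ with all values equal to $C^*$. By (2),
$$P_d=\tfrac12\,g(3d^2+23d+42)\le\tfrac32\,g(d+4)^2\le k.$$
By Lemma 12, the graph $G_{F,k}$ has treewidth and pathwidth $k$.

Let $H$ be a minor of this graph with fewer than $2^d$ edges, and let $G'$ be a skeleton of a model of $H$. The $2^d$ entries of $G'$ share no cross edges, so some entry $C$ has no chosen witness among its cross edges. By Observation 1, $C$ has fewer than $2h$ cross edges.

Consider the $h/3=4g$ vertices on the left side of $C$ that have the fewest cross edges. Together they have at most $2h/3=8g$ neighbors on the right side. So $C$ has a hole of size $4g$, and Lemma 4 gives $\mathrm{sw}(C)\le20g=\rho-g$. By Lemma 12 we have $\mathrm{pw}(H)\le\mathrm{pw}(G')\le k-g$. Since $d\ge\sqrt{2k/(3g)}-5$, the theorem follows. ∎

Two choices of $g$ give the remaining statements from the abstract.

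**Corollary 16.**

1. *For $k\ge23$, every $k$-intermediate class has an obstruction with at least $2^{\sqrt{2k/3}-5}$ edges.*
2. *For every constant $a\ge1$ there is an $\varepsilon>0$ such that the following holds for all large $k$. Some graph of treewidth $k$ has the property that all its minors with at most $k^a$ edges have treewidth at most $k-\varepsilon k/\log^2k$.*

*Proof.* **(1)** Apply Theorem 15 with $g=1$ and with $k+1$ in place of $k$. The resulting graph lies outside the class, so it has an obstruction as a minor. This obstruction has pathwidth more than $k$, and hence has the stated number of edges.

**(2)** Take $\varepsilon=1/(4a^2)$ and $g=\lceil\varepsilon k/\log^2k\rceil$. For large $k$ we have $k\ge24g$ and $\sqrt{2k/(3g)}-5>a\log k$, so Theorem 15 applies. ∎

## 8 Conclusion

We showed that the obstructions for treewidth at most $k$ are not bounded in size by any polynomial, and that their number is doubly exponential in a power of $k$. As in the work of Jansen and Wulms [8], the bounds come from graphs of small pathwidth that store an exponentially long table. The additional ingredient is a way to let the decomposition select the entry, which makes every entry necessary for the treewidth.

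Our bounds do not determine the exact growth rate, and they remain far below the upper bound of Lagergren [10]. The square root arises because level $j$ of the construction needs sets $I$ and $O$ of size $\Omega(j)$, so that $d$ levels cost $\Omega(d^2)$ in width. We do not know whether obstructions of size $2^{\Omega(k)}$ exist. Our graphs also contain large cliques, and it would be interesting to know whether *planar* obstructions can have superpolynomial size. Finally, Corollary 16 leaves room for minors of polynomial size that preserve the treewidth up to a constant factor.

## References

1. S. Arnborg, D. G. Corneil, and A. Proskurowski. Complexity of finding embeddings in a $k$-tree. *SIAM J. Algebraic Discrete Methods*, 8(2):277–284, 1987.
2. S. Arnborg, A. Proskurowski, and D. G. Corneil. Forbidden minors characterization of partial 3-trees. *Discrete Math.*, 80(1):1–19, 1990.
3. C. Chekuri and J. Chuzhoy. Degree-3 treewidth sparsifiers. In *Proc. 26th SODA*, pages 242–255, 2015.
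4. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
5. J. A. Ellis, I. H. Sudborough, and J. S. Turner. The vertex separation and search number of a graph. *Inf. Comput.*, 113(1):50–79, 1994.
6. A. Gupta, D. Kaller, and T. C. Shermer. On the complements of partial $k$-trees. In *Proc. 26th ICALP*, 1999.
7. S. Houdaigoui and K. Kawarabayashi. An almost quadratic bound for the minimal excluded minors for a surface. arXiv:2604.02796, 2026.
8. B. M. P. Jansen and J. J. H. M. Wulms. Lower bounds for protrusion replacement by counting equivalence classes. In *Proc. 11th IPEC*, 2016. arXiv:1609.09304.
9. T. Kővári, V. T. Sós, and P. Turán. On a problem of K. Zarankiewicz. *Colloq. Math.*, 3:50–57, 1954.
10. J. Lagergren. Upper bounds on the size of obstructions and intertwines. *J. Combin. Theory Ser. B*, 73(1):7–40, 1998.
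11. D. Lokshtanov, D. Marx, and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. In *Proc. 22nd SODA*, pages 777–789, 2011.
12. S. Ramachandramurthi. The structure and number of obstructions to treewidth. *SIAM J. Discrete Math.*, 10(1):146–157, 1997.
13. N. Robertson and P. D. Seymour. Graph minors. IV. Tree-width and well-quasi-ordering. *J. Combin. Theory Ser. B*, 48(2):227–254, 1990.
14. A. Satyanarayana and L. Tung. A characterization of partial 3-trees. *Networks*, 20(3):299–322, 1990.
15. A. Takahashi, S. Ueno, and Y. Kajitani. Minimal acyclic forbidden minors for the family of graphs with bounded path-width. *Discrete Math.*, 127:293–304, 1994.
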